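\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lfd}{\Lambda_{\mathrm{fd}}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Relations for generalized $q$-Schur algebras]
{A short proof of the defining relations for generalized $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doty, Giaquinto and Sullivan proved that the kernel of the map from a
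quantized enveloping algebra onto a generalized $q$-Schur algebra is
generated by the polynomials in the Cartan generators that vanish on
the weights. We deduce this theorem, and its classical analogue,
directly from Lagrange interpolation. The same method recovers their
infinite family of explicit generators and shows that $n+1$ of these
suffice, where $n$ is the rank of the weight lattice.
\end{abstract}
\maketitle

\parskip=2pt

\section*{Introduction}\noindent
Let $\UU$ be the quantized enveloping algebra over $\Q(v)$ of a root
datum of finite type, with Weyl group $W$, and let $\pi$ be a finite
saturated set of dominant weights. Write $\C[\pi]$ for the category of
$\UU$-modules that are sums of weight spaces with weights in $W\pi$,
and $\Lambda$ for the common annihilator of these modules. The quotient
$\Sch(\pi)=\UU/\Lambda$ is a generalized $q$-Schur algebra, the quantum
version of an algebra introduced by Donkin \cite{Donkin}.

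The weights in $W\pi$ determine a finite set $P_{W\pi}$ of points in
affine space, whose coordinates are Cartan generators of $\UU$. The
main theorem of Doty, Giaquinto and Sullivan \cite[4.13]{DGS} says that
$\Lambda$ coincides with the ideal $J$ of $\UU$ generated by the
vanishing ideal $I(P_{W\pi})$. Their proof first extends Doty's
idempotent presentation of $\Sch(\pi)$ \cite{Doty} to arbitrary root
data of finite type. That step uses PBW or monomial bases, complete
reducibility, the classification of simple modules and a dimension
count. They then check the relations of that presentation in $\UU/J$
and compare dimensions once more.

None of these steps is needed. Interpolation shows that every module
killed by $I(P_{W\pi})$ belongs to $\C[\pi]$. The left module $\UU/J$
is one of them, so it is killed by $\Lambda$. But its annihilator is
$J$. This gives $\Lambda\subset J$, and the opposite inclusion is
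immediate.

The complete proof consists of Lemmas \ref{lem:interp} and
\ref{lem:finite} and Theorem \ref{thm:main}. The second lemma is there
because $\Lambda$ is defined by means of all objects of $\C[\pi]$ in
\cite[2.1]{DGS}, and by means of the finite dimensional ones in the
introduction of that paper. We prove the theorem for both definitions.

The same idea gives the explicit generators of \cite[4.17]{DGS}, which
were obtained there from local rings, a Jacobian computation and the
Nullstellensatz. There is one such generator for each coweight, and the
problem of selecting finitely many in general was left unresolved.
Corollary \ref{cor:main} selects $n+1$. The classical statements
\cite[5.3, 5.4]{DGS} are proved in \S\ref{sec:classical}. In
\S\ref{sec:ex} we recover the type $A$ relations of \cite{DG} and give
quantized relations for tensor powers of the spin module.

The ingredients are not new. Weight idempotents are written as
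polynomials in the Cartan generators in \cite{DG}, \cite{Doty} and
\cite[4.6]{DGS}, and the easy inclusion $J\subset\Lambda$ is
\cite[4.3]{DGS}. The algebra given by the idempotent presentation is
viewed as a $\UU$-module in \cite[\S3]{Doty} and \cite[2.6--2.8]{DGS},
in order to prove that it is semisimple. Our Lemma \ref{lem:finite}
adapts the degree argument of Doty and Giaquinto \cite[\S2]{DG:cell}.
Among later presentations, Marko \cite{Marko} treats rational Schur
algebras over any field, and Chen and Chen \cite{CC} treat a mirabolic
analogue in rank one. The latter use a one-variable form of Lemma
\ref{lem:interp}, and then finish by classifying simple modules and
counting dimensions. What we add is the observation that applying
interpolation to the module $\UU/J$ already proves the theorem. We know
of no earlier proof along these lines.

\section{Basic Notation}\label{sec:notation}\noindent
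We follow the conventions of \cite{Lusztig} and \cite{DGS}.

\subsection{Root datum}
Fix a root datum $(X,\{\alpha_i\},Y,\{h_i\})$ of finite type, with
finite index set $I$ and symmetrizing integers $d_i$. The groups $X$
and $Y$ are free abelian of rank $n\ge1$, with a perfect pairing
$\bil{\ }{\ }\colon Y\times X\to\Z$. The simple roots $\alpha_i\in X$
are linearly independent. Write $\mu\le\lambda$ if $\lambda-\mu$ is a
sum of simple roots, and let $X^+$ be the set of dominant weights. Fix
a finite nonempty set $\pi\subset X^+$ which is \emph{saturated}: any
dominant weight below an element of $\pi$ is in $\pi$. Since $W$ is
finite, so is $W\pi$.

\subsection{The algebra $\UU$}\label{def:U}
The $\Q(v)$-algebra $\UU$ has generators $E_i,F_i$ ($i\in I$) and $K_h$
($h\in Y$). They are subject to the quantum Serre relations, which we
shall not use, and to

(a) $K_0=1$ and $K_hK_{h'}=K_{h+h'}$;

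(b) $K_hE_i=v^{\bil{h}{\alpha_i}}E_iK_h$ and
$K_hF_i=v^{-\bil{h}{\alpha_i}}F_iK_h$;

(c) $E_iF_j-F_jE_i=\delta_{ij}(K_{d_ih_i}-K_{-d_ih_i})/(v^{d_i}-v^{-d_i})$.

\noindent
These relations let us move each $F_i$ to the left and each $K_h$ to
the right in any product of generators. Hence $\UU$ is spanned by the
elements
\begin{equation}\label{eq:span}
F_{i_1}\cdots F_{i_r}\,E_{j_1}\cdots E_{j_s}\,K_h
\qquad (r,s\ge0,\ h\in Y).
\end{equation}
The $K_h$ span a subalgebra $\UU^0$, the group algebra of $Y$.

\subsection{The category $\C[\pi]$}\label{def:C}
Each $\lambda\in X$ defines an algebra homomorphism $\UU^0\to\Q(v)$,
written $f\mapsto f(\lambda)$, with $K_h(\lambda)=v^{\bil{h}{\lambda}}$.
For a $\UU^0$-module $M$ put
\[
M_\lambda=\{m\in M\mid fm=f(\lambda)m\text{ for all }f\in\UU^0\}.
\]
Different weights give different homomorphisms, so the sum of the
$M_\lambda$ is direct. If $M$ is a $\UU$-module, then
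$E_iM_\lambda\subset M_{\lambda+\alpha_i}$ and
$F_iM_\lambda\subset M_{\lambda-\alpha_i}$ by \ref{def:U}(b).

The objects of $\C[\pi]$ are the $\UU$-modules with
$M=\bigoplus_{\lambda\in W\pi}M_\lambda$. Let $\Lambda$ be the ideal of
elements of $\UU$ that kill every object, and $\Lfd$ the ideal of those
that kill every finite dimensional object. Thus $\Lambda\subset\Lfd$.

\subsection{The vanishing ideal}\label{def:I}
Choose any $\Z$-basis $H_1,\dots,H_n$ of $Y$, and put
$R=\Q(v)[K_{H_1},\dots,K_{H_n}]\subset\UU^0$. For $f\in R$, the scalar
$f(\lambda)$ is the value of the polynomial $f$ at the point
\[
p_\lambda=(v^{\bil{H_1}{\lambda}},\dots,v^{\bil{H_n}{\lambda}}).
\]
These points are pairwise distinct. The vanishing ideal of
$P_{W\pi}=\{p_\lambda\mid\lambda\in W\pi\}$ is
\[
I(P_{W\pi})=\{f\in R\mid f(\lambda)=0\text{ for all }\lambda\in W\pi\}.
\]
The $K_{H_a}$ and their inverses generate $\UU^0$. So a vector $m$ lies
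in $M_\lambda$ as soon as $K_{H_a}m=K_{H_a}(\lambda)m$ for
$a=1,\dots,n$.

\section{Main result}\label{sec:main}\noindent
We begin by identifying the modules on which the vanishing ideal acts
as zero. No assumption is made on their dimension.

\begin{lem}\label{lem:interp}
A $\UU^0$-module $M$ is killed by $I(P_{W\pi})$ if and only if
$M=\bigoplus_{\lambda\in W\pi}M_\lambda$.
\end{lem}

\begin{proof}
An element $f$ acts on $M_\lambda$ as $f(\lambda)$, which proves the
``if'' part. For the converse, choose by Lagrange interpolation
polynomials $1_\lambda\in R$ with $1_\lambda(\mu)=\delta_{\lambda\mu}$
for $\lambda,\mu\in W\pi$. The polynomials
\[
1-\sum_{\lambda\in W\pi}1_\lambda
\qquad\text{and}\qquad
\bigl(K_{H_a}-K_{H_a}(\lambda)\bigr)1_\lambda
\]
vanish on $W\pi$, so they kill $M$. For $m\in M$, the first gives
$m=\sum_{\lambda\in W\pi}1_\lambda m$, and the others give
$1_\lambda m\in M_\lambda$.
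\end{proof}

\begin{lem}\label{lem:finite}
If $M$ is an object of $\C[\pi]$ and $m\in M$, then $\UU m$ is finite
dimensional.
\end{lem}

\begin{proof}
We may assume that $m$ is a weight vector. By \eqref{eq:span}, $\UU m$
is then spanned by the vectors
$F_{i_1}\cdots F_{i_r}E_{j_1}\cdots E_{j_s}m$. If such a vector is
nonzero, applying its factors one at a time produces a strictly
increasing chain of $s+1$ elements of $W\pi$, and then a strictly
decreasing chain of $r+1$ elements of $W\pi$. Thus $r,s<|W\pi|$, which
leaves finitely many vectors.
\end{proof}

\begin{thm}[{\cite[4.13]{DGS}}]\label{thm:main}
For any $\Z$-basis $H_1,\dots,H_n$ of $Y$, both $\Lambda$ and $\Lfd$
are equal to the two-sided ideal $J$ of $\UU$ generated by
$I(P_{W\pi})$. Consequently $\Lambda\cap\UU^0$ generates $\Lambda$.
\end{thm}

\begin{proof}
Lemma \ref{lem:interp} gives $J\subset\Lambda\subset\Lfd$. Consider the
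left $\UU$-module $\T=\UU/J$. Since $J$ is two-sided, $\T$ is killed by
$I(P_{W\pi})$, so it is an object of $\C[\pi]$ by Lemma
\ref{lem:interp}. It is generated by $1+J$, so it is finite dimensional
by Lemma \ref{lem:finite}. Every $u\in\Lfd$ therefore kills $1+J$,
which means that $u\in J$.
\end{proof}

\begin{remark}
The ideal $\Lambda$ is also the common annihilator of the simple
modules $L(\lambda)$ of highest weight $\lambda\in\pi$, which is how it
arises in \cite{Doty}. This remark is not used below. It rests on two
standard facts \cite[Chapters 5, 6]{Lusztig}: a finite dimensional
$\UU$-module that is a sum of weight spaces is a direct sum of modules
$L(\lambda)$ with $\lambda\in X^+$; and the weights of $L(\lambda)$
form a $W$-stable set with greatest element $\lambda$.

By the first fact, $\T$ is a sum of modules $L(\lambda)$ with
$\lambda\in X^+\cap W\pi=\pi$. So their common annihilator lies in $J$.
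By the second, each weight of $L(\lambda)$ is conjugate to a dominant
weight $\le\lambda$. Saturation then puts $L(\lambda)$ in $\C[\pi]$ for
every $\lambda\in\pi$, which gives the reverse inclusion.
\end{remark}

We turn to explicit generators. The next lemma reduces the problem to
finding the common zeros of a set of elements on the lattice $X$. Its
hypothesis (a) is familiar from Seidenberg's criterion for a
zero-dimensional ideal to be radical \cite{Seidenberg}.

\begin{lem}\label{lem:criterion}
Let $y_1,\dots,y_n$ be a $\Z$-basis of $Y$, and let
$\Sigma\subset\UU^0$. Suppose that

{\rm(a)} for each $a$ there is a finite set $C_a\subset\Z$ with
$\prod_{c\in C_a}(K_{y_a}-v^c)\in\Sigma$;

{\rm(b)} $\{\mu\in X\mid f(\mu)=0\text{ for all }f\in\Sigma\}=W\pi$.

\noindent
Then every $\UU^0$-module $M$ killed by $\Sigma$ satisfies
$M=\bigoplus_{\lambda\in W\pi}M_\lambda$, and $\Sigma$ generates
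$\Lambda$ as a two-sided ideal.
\end{lem}

\begin{proof}
By (a), each of the commuting operators $K_{y_1},\dots,K_{y_n}$ on $M$
satisfies a polynomial with distinct roots in $v^{\Z}$. So $M$ is the
sum of their joint eigenspaces, with eigenvalues of the form
$(v^{c_1},\dots,v^{c_n})$, $c_a\in\Z$. Since the pairing is perfect,
there is $\mu\in X$ with $\bil{y_a}{\mu}=c_a$ for all $a$, and the
eigenspace is $M_\mu$. If it is nonzero, then $\Sigma$ vanishes at
$\mu$, so $\mu\in W\pi$ by (b).

Now let $J'$ be the two-sided ideal generated by $\Sigma$. We have
$J'\subset\Lambda$ by (b). We have just shown that $\UU/J'$ is an
object of $\C[\pi]$, so $\Lambda\subset J'$.
\end{proof}

\subsection{}\label{def:y}
The generators of \cite[4.17]{DGS} are the elements
\[
\Phi_h=\prod_{\lambda\in W\pi}\bigl(K_h-v^{\bil{h}{\lambda}}\bigr)
\qquad(h\in Y).
\]
Each vanishes on $W\pi$, hence lies in $\Lambda$. As in
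\cite[4.15]{DGS}, we pass to a basis of $Y$ that separates the weights;
we construct one by expansion in a large base.

Choose an integer $N$ greater than all $|\bil{H_a}{\lambda-\mu}|$ with
$\lambda,\mu\in W\pi$ and $1\le a\le n$, and put
\[
y_1=\sum_{a=1}^nN^{a-1}H_a,\qquad y_a=H_a+Ny_1\quad(2\le a\le n).
\]
These form a basis of $Y$, since their span contains $H_2,\dots,H_n$
and hence $H_1$. Next choose an integer $N_0$ greater than all
$|\bil{y_a}{\lambda-\mu}|$ with $\lambda,\mu\in W\pi$ and
$1\le a\le n$, and put
\[
y_0=\sum_{a=1}^nN_0^{a-1}y_a.
\]

\begin{cor}\label{cor:main}
The $n+1$ elements $\Phi_{y_0},\dots,\Phi_{y_n}$ generate $\Lambda$ as
a two-sided ideal. In particular, so do the elements $\Phi_h$
$(h\in Y)$.
\end{cor}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:criterion}. Note that if
integers $B,c_1,\dots,c_n$ satisfy $|c_a|<B$ and
$\sum_ac_aB^{a-1}=0$, then all $c_a$ are zero, because the first
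nonzero one would be divisible by $B$.

Let $\lambda\ne\mu$ be in $W\pi$. Taking $B=N$ shows that
$\bil{y_1}{\lambda-\mu}\ne0$. Then
$|N\bil{y_1}{\lambda-\mu}|\ge N>|\bil{H_a}{\lambda-\mu}|$, so
$\bil{y_a}{\lambda-\mu}\ne0$ for $a\ge2$ as well. Thus none of
$\Phi_{y_1},\dots,\Phi_{y_n}$ has a repeated factor, and (a) holds.

Suppose that $\Phi_{y_0},\dots,\Phi_{y_n}$ vanish at $\mu\in X$. From
$\Phi_{y_0}(\mu)=0$ we get $\lambda\in W\pi$ with
$\bil{y_0}{\lambda-\mu}=0$. For $a\ge1$, the equation
$\Phi_{y_a}(\mu)=0$ says that $\bil{y_a}{\mu}$ is a value of $y_a$ on
$W\pi$, so $|\bil{y_a}{\lambda-\mu}|<N_0$. Taking $B=N_0$ shows that
$\bil{y_a}{\lambda-\mu}=0$ for all $a$. Hence $\mu=\lambda$, and (b)
holds.
\end{proof}

\begin{remark}
The same elements generate $I(P_{W\pi})$ in the polynomial ring $R$;
compare \cite[4.16]{DGS}. They lie in $R$ because the $y_a$ have
positive coordinates, and they generate an ideal
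$\Delta\subset I(P_{W\pi})$. Now $\Phi_{y_1}$ is a polynomial in
$K_{y_1}$ with nonzero constant term, and each $K_{H_a}$ divides
$K_{y_1}$ in $R$. So each $K_{H_a}$ is invertible in $R/\Delta$, making
$R/\Delta$ a $\UU^0$-module. By Lemmas \ref{lem:criterion} and
\ref{lem:interp} it is killed by $I(P_{W\pi})$. Thus
$\Delta=I(P_{W\pi})$.
\end{remark}

\section{The classical case}\label{sec:classical}\noindent
The preceding arguments do not depend on the quantum parameter in any
essential way. We now apply them to enveloping algebras.

\subsection{}\label{def:classical}
Let $\U$ be the enveloping algebra over $\Q$ of the reductive Lie
algebra of the root datum. It is generated by $\h=\Q\otimes_\Z Y$ and
elements $e_i,f_i$ ($i\in I$), which satisfy
\[
[h,h']=0,\quad [h,e_i]=\bil{h}{\alpha_i}e_i,\quad
[h,f_i]=-\bil{h}{\alpha_i}f_i,\quad [e_i,f_j]=\delta_{ij}h_i
\]
and the Serre relations. For any $\Q$-basis $H_1,\dots,H_n$ of $\h$,
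the subalgebra generated by $\h$ is $\U^0=\Q[H_1,\dots,H_n]$. For
$f\in\U^0$ and $\lambda\in X$, let $f(\lambda)$ be the value of $f$ at
\[
p_\lambda=(\bil{H_1}{\lambda},\dots,\bil{H_n}{\lambda})\in\Q^n.
\]
These points are again pairwise distinct. Define $M_\lambda$,
$\C[\pi]$, $\Lambda$, $\Lfd$ and $I(P_{W\pi})\subset\U^0$ as in
\ref{def:C} and \ref{def:I}. Donkin's generalized Schur algebra is
$S(\pi)=\U/\Lambda$.

\begin{thm}[{\cite[5.3]{DGS}}]\label{thm:classical}
For any $\Q$-basis $H_1,\dots,H_n$ of $\h$, both $\Lambda$ and $\Lfd$
are equal to the two-sided ideal $J$ of $\U$ generated by
$I(P_{W\pi})$. Consequently $\Lambda\cap\U^0$ generates $\Lambda$.
\end{thm}

\begin{proof}
As before, $J\subset\Lambda\subset\Lfd$. Choose $1_\lambda\in\U^0$ with
$1_\lambda(\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in W\pi$. The
elements $1-\sum_\lambda1_\lambda$ and
$(H_a-\bil{H_a}{\lambda})1_\lambda$ lie in $I(P_{W\pi})$, so $\U/J$ is
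an object of $\C[\pi]$. The relations in \ref{def:classical} show that
$\U$ is spanned by the products
$f_{i_1}\cdots f_{i_r}e_{j_1}\cdots e_{j_s}g$ with $g\in\U^0$, and that
$e_i$ and $f_i$ shift weights by $\alpha_i$ and $-\alpha_i$. The proof
of Lemma \ref{lem:finite} therefore applies, and $\U/J$ is finite
dimensional. So $\Lfd$ kills $1+J$, that is, $\Lfd\subset J$.
\end{proof}

\begin{cor}\label{cor:classical}
Construct $y_0,\dots,y_n$ from a $\Z$-basis of $Y$ as in \ref{def:y}.
The two-sided ideal $\Lambda$ of $\U$ is generated by the elements
$\prod_{\lambda\in W\pi}(h-\bil{h}{\lambda})$ with
$h\in\{y_0,\dots,y_n\}$, and hence by these elements for all $h\in Y$.
\end{cor}

\begin{proof}
All the products vanish on $W\pi$, so they lie in $\Lambda$. Let $J'$
be the ideal generated by the $n+1$ chosen ones. By the proof of
Corollary \ref{cor:main}, those with $h=y_1,\dots,y_n$ have no repeated
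factor. So the basis $y_1,\dots,y_n$ acts on $\U/J'$ by simultaneously
diagonalizable operators with integer eigenvalues, and $\U/J'$ is a sum
of weight spaces with weights in $X$. These weights are common zeros of
the $n+1$ products, and the same proof shows that such zeros lie in
$W\pi$. Thus $\U/J'$ is an object of $\C[\pi]$, and $\Lambda\subset J'$.
\end{proof}

\section{Examples}\label{sec:ex}\noindent
For particular sets $\pi$, Lemma \ref{lem:criterion} gives relations of
lower degree than those of Corollary \ref{cor:main}.

\subsection{Type $A_{n-1}$}
Take the root datum of $\mathfrak{gl}_n$, so that $X=Y=\Z^n$ with
standard basis $H_1,\dots,H_n$. Let $\pi$ be the set of partitions of
$r$ with at most $n$ parts. Then $W\pi$ consists of the $n$-tuples of
nonnegative integers with sum $r$. This is the set of common zeros in
$X$ of
\[
K_{H_1}\cdots K_{H_n}-v^r,\qquad
\prod_{c=0}^r(K_{H_a}-v^c)\quad(1\le a\le n).
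\]
By Lemma \ref{lem:criterion} these elements generate $\Lambda$. They
are the relations found in \cite{DG} for the $q$-Schur algebra.

\subsection{Type $B_n$, spin module}
Take $X=\Z^n\cup((\tfrac12,\dots,\tfrac12)+\Z^n)$, and let $\xi_a$ be
the coordinate function $\lambda\mapsto\lambda_a$. The lattice $Y$ has
basis $h_i=\xi_i-\xi_{i+1}$ ($i<n$), $h_n=2\xi_n$, and it contains
every $2\xi_a$. Let $\pi$ be the set of dominant weights of the $r$th
tensor power of the spin module. The weights of the spin module are
$(\pm\tfrac12,\dots,\pm\tfrac12)$, so
\[
W\pi=\{\lambda\in X\mid 2\lambda_a\in\{r,r-2,\dots,-r\}
\text{ for all }a\}.
\]
Consider the $2n-1$ elements
\[
\prod_{j=0}^r(K_{2\xi_a}-v^{r-2j})\quad(1\le a\le n),\qquad
\prod_{c=-r}^r(K_{h_i}-v^c)\quad(1\le i<n).
\]
The common zeros of the first family are exactly $W\pi$. The second
family vanishes on $W\pi$, where $\lambda_i-\lambda_{i+1}$ is an
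integer of absolute value at most $r$. Hypothesis (a) of Lemma
\ref{lem:criterion} holds for the basis $h_1,\dots,h_n$, so these
elements generate $\Lambda$. This is a $q$-analogue of the presentation
given at $v=1$ in \cite[6.6]{DGS}.

\end{document}
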